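\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\De}{\nabla_{\!\eps}}
\newcommand{\Le}{\Delta_\eps}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\NS}{\mathrm{NS}}
\allowdisplaybreaks

\title{A Short Proof of the Validity of Steady Prandtl Layer Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo and Iyer justified Prandtl's expansion for the 2D steady Navier-Stokes
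equations on $(0,L)\times(0,\infty)$, $L\ll1$, with the no-slip condition, for
scaled Prandtl layers such as the Blasius layer. We give a short proof of their
theorem, with the same boundary conditions, order of expansion and norm. Their
five coupled estimates for the differentiated vorticity equation are replaced by
one identity, which comes from the multiplier
\[
-\p_x\{\kappa\,v_x/u_s\},
\]
and an elementary regularity estimate. Here $v$ is the normal velocity of the
remainder, $u_s$ is the approximate tangential velocity, and $\kappa$ is a
weight. The construction of the profiles is included.
\end{abstract}

\section{Introduction and Notation}

The subject of this article is steady incompressible flow with viscosity $\eps$
over a plate at rest. For $0<x<L$ and $Y>0$, the velocity
$\mathbf U^{NS}=[U^{NS},V^{NS}]$ satisfies
\[
\mathbf U^{NS}\cdot\nabla\mathbf U^{NS}+\nabla P^{NS}=\eps\Delta\mathbf U^{NS},
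\qquad \nabla\cdot\mathbf U^{NS}=0,\qquad \mathbf U^{NS}|_{Y=0}=0 .
\]
Put $y=Y/\sqrt\eps$, $U^\eps=U^{NS}$, $V^\eps=V^{NS}/\sqrt\eps$ and
$\Le=\p_{yy}+\eps\p_{xx}$. The domain $\Omega=(0,L)\times(0,\infty)$ is simply
connected, so the pressure can be eliminated and recovered afterwards. We
therefore look for a divergence-free field $[U^\eps,V^\eps]$ that vanishes at
$y=0$ and solves the vorticity equation
\begin{equation}\label{NS}
\NS[U^\eps,V^\eps]:=V^\eps\Le U^\eps-U^\eps\Le V^\eps-\Le(U^\eps_y-\eps V^\eps_x)=0 .
\end{equation}

Given an Euler shear flow $[u^0_e(Y),0]$, Prandtl's expansion is
\begin{equation}\label{exp}
\begin{aligned}
U^\eps&=\sum_{i=0}^n\eps^{\frac i2}(u^i_e+u^i_p)+\eps^{N_0}u^{(\eps)}
 =:u_s+\eps^{N_0}u^{(\eps)},\\
V^\eps&=\sum_{i=0}^{n-1}\eps^{\frac i2}(v^i_p+v^{i+1}_e)+\eps^{\frac n2}v^n_p
 +\eps^{N_0}v^{(\eps)}=:v_s+\eps^{N_0}v^{(\eps)} .
\end{aligned}
\end{equation}
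The Euler profiles $[u^i_e,v^i_e]$ depend on $(x,Y)$ and the Prandtl profiles
$[u^i_p,v^i_p]$ on $(x,y)$; the last Prandtl profile is cut off at $Y\sim1$. The
boundary layer $\bar u=u^0_e(0)+u^0_p$, $\bar v=v^0_p-v^0_p|_{y=0}$ solves
\begin{equation}\label{Pr}
\bar u\bar u_x+\bar v\bar u_y=\bar u_{yy},\qquad \bar u_x+\bar v_y=0,\qquad
[\bar u,\bar v]|_{y=0}=0,\qquad \bar u|_{y=\infty}=u^0_e(0).
\end{equation}
Following Guo and Iyer \cite{GI}, we take it to be a rescaling of a fixed
solution $[\hat u,\hat v]$ of the Prandtl equation, for instance that of Blasius:
\begin{equation}\label{scaling}
[\bar u,\bar v]=\Big[\frac{\lambda^2}{\sigma}\hat u(\sigma x,\lambda y),\
\lambda\hat v(\sigma x,\lambda y)\Big],\qquad \lambda,\sigma>0 .
\end{equation}
We also impose their boundary conditions on the remainder. With
$[u^0,v^0]=[u^{(\eps)},v^{(\eps)}]|_{x=0}$, these are
\begin{equation}\label{BC}
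\begin{gathered}
v^{(\eps)}_x|_{x=L}=a^\eps_1,\qquad v^{(\eps)}_{xx}|_{x=0}=a^\eps_2,\qquad
v^{(\eps)}_{xxx}|_{x=L}=a^\eps_3,\qquad u^0+v^0_y=h,\\
[u^{(\eps)},v^{(\eps)}]|_{y=0}=0,\qquad v^{(\eps)}_y|_{y=\infty}=0 .
\end{gathered}
\end{equation}
Fix $m\ge1$ and let $w_0=(1+y)(1+Y)^m$. The data are functions of $y$ such that
$h$, $a_i^\eps$, $\p_ya^\eps_i$ vanish at $y=0$ and
\begin{equation}\label{data}
\sum_{j\le3}\|w_0\,\p_y^jh\|_{L^2}
+\eps^{-\frac12}\sum_{i=1}^3\sum_{j\le4}\|w_0\,\p_y^ja^\eps_i\|_{L^2}\lesssim1 .
\end{equation}
The space $\mathcal X$ in the following statement is that of \cite{GI}. It is
recalled in Definition \ref{def.X}.

\begin{theorem}[Main Theorem]\label{thm.main}
Let the profile data be as in Theorem \ref{thm.construct}, and assume
\eqref{data}. In \eqref{scaling}, let $\lambda$ be arbitrary and $\sigma$ small,
depending only on $[\hat u,\hat v]$. Take $n=4$, $1<N_0\le\frac32$ and
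$0<\eps\ll L\ll1$. Then the profiles in \eqref{exp} exist and are regular, and
$\|u_s\|_\infty+\|v_s\|_\infty\lesssim1$. The problem \eqref{NS}, \eqref{exp},
\eqref{BC} has a solution whose remainder $\mathbf u\in\mathcal X$ satisfies
\begin{equation}\label{main.X}
\|\mathbf u\|_{\mathcal X}\lesssim1 .
\end{equation}
For some fixed $c>0$, it is the only solution with
$\|\mathbf u\|_{\mathcal X}\le c\,\eps^{1-N_0}$. Moreover,
\begin{equation}\label{main.inviscid}
\|U^{NS}-u^0_e-u^0_p\|_\infty\lesssim\sqrt\eps,\qquad
\|V^{NS}-\sqrt\eps\,v^0_p-\sqrt\eps\,v^1_e\|_\infty\lesssim\eps .
\end{equation}
\end{theorem}

This is the Main Theorem of \cite{GI}. There $h$ is smooth and exponentially
decaying and the second sum in \eqref{data} is $o(1)$, while the vanishing of
$a_i^\eps$ at the wall is implicit in the definition of $\mathcal X$. Uniqueness
in \cite{GI} comes from a contraction on a bounded subset of $\mathcal X$. The
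ball above contains any such set once $\eps$ is small.

\subsection{Notation}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of
$L^2(\Omega)$ or $L^2(\mathbb R_+)$. A subscript such as $x=0$ denotes
restriction to that line. Constants in $\lesssim$, $\approx$ and $O(\cdot)$ may
depend on the data, $m$, $\lambda$ and $\sigma$, but not on $L$ or $\eps$. Let
\[
\br y=1+y,\qquad \rho=\br Y^m,\qquad w_0=\br y\rho,\qquad
\De=(\sqrt\eps\,\p_x,\p_y),\qquad I_xg=\int_0^xg .
\]
The tensor of all scaled derivatives of order $k$ is $\De^k$. We fix a smooth
cutoff $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. A function of
$(x,y)$ is \emph{regular of order $K$} if its derivatives of order at most $K$
are continuous up to the boundary and are $O(\br y^{-K})$, and similarly for
functions of $(x,Y)$. \emph{Regular} means regular of a sufficiently large
order, depending on $m$. Forcing terms are measured by
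\[
|g|_2=\|w_0g\|_{x=0}+\|w_0g_x\|,\qquad
|g|_\infty=\|g(0,\cdot)\|_{L^\infty}+\|g_x\|_{L^2_xL^\infty_y} .
\]
For $L\le1$ we have $\|g\|_\infty\le|g|_\infty$ and
$|g_1g_2|_2\lesssim|g_1|_\infty|g_2|_2$.

To homogenize \eqref{BC}, write
\begin{equation}\label{hom}
v^{(\eps)}=v^0+a^\eps+v,\qquad
a^\eps=x\big(a_1^\eps-La^\eps_2-\tfrac{L^2}2a^\eps_3\big)
+\tfrac{x^2}2a_2^\eps+\tfrac{x^3}6a^\eps_3 .
\end{equation}
The conditions on $v$ are then
\begin{equation}\label{BCv}
v=v_y=0\ \text{ at }y=0,\qquad v=v_{xx}=0\ \text{ at }x=0,\qquad
v_x=v_{xxx}=0\ \text{ at }x=L .
\end{equation}

\begin{definition}[\cite{GI}]\label{def.X}
Let $q=v/u_s$ and $q^0=v^0/u_s|_{x=0}$. For $w=1$ or $w=w_0$, set
\begin{align*}
|||q|||_w={}&\|wu_s\De q_x\|+\|w\sqrt{u_s}\,\{q_{yyy},\De^2q_x\}\|
 +\|w\{q_{xy},q_{yy}\}\|_{y=0}\\
 &+\|wu_sq_{xy}\|_{x=0}+\|w\sqrt\eps\,u_sq_{xx}\|_{x=L},\\
||||v||||_w={}&\|w\De^4v\|
 +\|w\{\eps^{\frac32}\sqrt{u_s}\,v_{xxx},\sqrt\eps\,u_sv_{xyy}\}\|_{x=0}
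 +\|w\eps u_sv_{xxy}\|_{x=L},\\
[u^0,v^0]_B={}&\|\{u^0,u^0_y,q^0_y,q^0/y\}\|+|q^0_y(0)|
 +\|w_0\{u^0_{yy},u^0_{yyy},\sqrt{u_s}\,q^0_{yy},v^0_{yyy},v^0_{yyyy}\}\|,\\
\|\mathbf u\|_{\mathcal X}={}&[u^0,v^0]_B
 +\eps^{\frac14}\big(\eps^{-\frac3{16}}||||v||||_1+|||q|||_1\big)
 +\eps^{\frac14}\big(||||v||||_{w_0}+\sqrt\eps\,|||q|||_{w_0}\big).
\end{align*}
The space $\mathcal X$ consists of the triples $\mathbf u=(v,u^0,v^0)$ of finite
norm that satisfy \eqref{BCv}, $v^0(0)=v^0_y(0)=0$ and $u^0+v^0_y=h$.\footnote{Our
$\De$ is the one used in the estimates of \cite{GI}. As in Section 2 there, $v^0$
belongs to $L^2$ with weight $\br y^{-1}$; its limit at infinity is not prescribed.}
\end{definition}

\subsection{Overview of Proof}

Write $[u^{(\eps)},v^{(\eps)}]=[-\Phi_y,\Phi_x]$ with $\Phi|_{y=0}=0$. Then
\eqref{NS} becomes
\begin{equation}\label{eq.Phi}
\mathcal A\Phi=F_R-\eps^{N_0}Q(\Phi,\Phi),
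\end{equation}
where $F_R=-\eps^{-N_0}\NS[u_s,v_s]$ and
\[
\mathcal A\Phi=\Le^2\Phi-u_s\Le\Phi_x+\Phi_x\Le u_s-v_s\Le\Phi_y+\Phi_y\Le v_s,
\qquad Q(\Phi,\Psi)=\Phi_y\Le\Psi_x-\Phi_x\Le\Psi_y .
\]
By \eqref{hom} and the relation $u^0+v^0_y=h$,
\begin{equation}\label{split}
\Phi=\Phi_*+\phi,\qquad \Phi_*=I_xa^\eps-\int_0^yh,\qquad \phi=(1+x)v^0+I_xv .
\end{equation}
We keep two ideas of \cite{GI}. The first is to split \eqref{eq.Phi} into its
trace at $x=0$, which is an ODE for $v^0$, and its $x$ derivative, which is an
equation for $v$ called DNS. The second is that pairing $\p_y^4g$ with $g/u_s$
gives a positive term at the wall. The coercivity argument for the ODE in Section
\ref{sec.L} is also theirs.

What changes is the treatment of DNS, which is the bulk of \cite{GI}. There it is
tested against $q_x$, $q_{xx}$, $q_{yy}$, $\eps u_sv_{xxyy}$ and $\eps^2v_{xxxx}$,
each with two weights. We use instead the quotient $p=v_x/u_s$, for which DNS reads
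\[
\Le^2v-\De\cdot(u_s^2\De p)+\text{lower order terms}=G ,
\]
and we argue as follows.

First we show that all top order norms of $v$, with the full weight $w_0$, are
bounded by an energy of $p$ (Lemma \ref{lem.S}). Because this comes first,
commutators in the energy estimate need no structure. Each interior commutator is
at most a top order norm times $\|\rho\De p\|$, and the latter factor is small
when $L$ is.

Next we test against $-\p_x(\kappa p)$ (Lemma \ref{lem.id}). For
$\kappa=(2-x/L)\rho^2$, the viscous term and the Rayleigh term are positive at the
same time, and this controls the energy.

It remains to estimate the trace of $p$ at $x=0$, through which $v^0$ acts on
$v$. The usual trace inequality loses $\eps^{-1/4}$, whereas Definition
\ref{def.X} allows only $\eps^{-1/16}$ for $\De^4v$. We obtain this exponent from
the same identity, with $\kappa$ concentrated within a distance $\eps^{3/8}$ of
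the corner. This is the classical triple-deck length \cite{Messiter,Stewartson}.

\subsection{Other Works}

For a moving plate, the steady expansion was justified by Guo and Nguyen
\cite{GN}, who exploited the positivity of the Rayleigh operator in a quotient
variable. For a plate at rest, besides \cite{GI}, there are the results of
G\'erard-Varet and Maekawa \cite{GVM} on shear layers and of Iyer and Masmoudi
\cite{IM} on validity for all $x>0$. A cascade of five estimates like that of
\cite{GI} is used in the recent work \cite{GLMZ} on axisymmetric flows.

The closest work, and the simplest earlier argument known to us, is that of Gao
and Zhang \cite{GZ}. They prescribe the full velocity at $x=0$ and $x=L$, and test
the undifferentiated equation against $\Phi/u_s$ with and without the weight
$L-x$. This gives solutions in $H^2$, for a wider class of Euler flows and
boundary layers. It does not treat \eqref{BC}, in which the inflow velocity is
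unknown, and it does not give \eqref{main.X}. From their work we take the device
of extracting positivity from a weight that decreases in $x$; see also
\cite{Iyer}.

Existence for \eqref{Pr} is due to Oleinik \cite{OS}, who worked in von Mises
variables. Higher regularity was proved in \cite{GI2} by quotient estimates, and
for $x>0$ in \cite{WZ}. The appendix obtains the regularity we need, for the
nonlinear and linearized equations together, from one contraction argument in von
Mises variables. No result of the papers cited here is used in the proofs.

\section{$\mathcal L^{-1}$ and Boundary Estimates for $v^0$}\label{sec.L}

\subsection{Setup and Basic Inequalities}

Sections \ref{sec.L}--\ref{sec.NS} use only the following facts about the
profiles, all supplied by Theorem \ref{thm.construct}. We have $u^0_e\approx1$ and
$\bar u\approx\min\{y,1\}$. The field $[u_s,v_s]$ is divergence-free and vanishes
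at $y=0$, and
\begin{gather}
u_s=u^0_e+u^0_p+\sqrt\eps\,\tilde u,\qquad v_s=v^0_p+v^1_e+\sqrt\eps\,\tilde v,
\label{P1}\\
\|w_0F_R\|_{x=0}+\eps^{-\frac7{16}}\|w_0\p_xF_R\|\lesssim1 .\label{P2}
\end{gather}
Here $u^0_e-u_\infty$, $u^0_p$, $v^0_p$, $v^1_e$ are regular, with
$u_\infty=u^0_e(\infty)$. Each of $\tilde u,\tilde v$ is a regular function of
$(x,y)$ plus a regular function of $(x,Y)$. Since
$\sqrt\eps\br y\le\br Y\le\br y$, it follows that
\begin{align}
|\p_x^j\De^k\{u_s-u_\infty,v_s\}|&\lesssim\br y^{-k}\br Y^{-m-1}
 &&(j\le2,\ k\le4),\label{symb}\\
|\p_y^k\{u_s-\bar u,v_s-\bar v\}|&\lesssim\sqrt\eps\,\br y^{1-k}
 &&(1\le k\le3).\label{close}
\end{align}
In particular $|u_s-\bar u|+|v_s-\bar v|\lesssim\sqrt\eps\,y$. Thus
$u_s=(1+o(1))\bar u$ for $y\le\eps^{-1/4}$, while $u_s=u^0_e+o(1)$ for larger $y$.
Hence
\begin{equation}\label{us}
u_s\approx\min\{y,1\},\qquad |u_{sx}|+|u_{sxx}|\lesssim u_s .
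\end{equation}
The weights satisfy $|\p_y^k\rho|\lesssim\eps^{k/2}\rho$ and
$|\p_y^kw_0|\lesssim\br y^{-k}w_0$.

\begin{lemma}
For functions of $y$ we have
\begin{gather}
\|g/y\|\le2\|g_y\|\ \text{ if }g(0)=0,\qquad
\|\rho g\|\le2\|w_0g_y\|\ \text{ if }g(\infty)=0,\label{hardy}\\
\|w_0g_y\|\lesssim\delta\|w_0g_{yy}\|+\delta^{-1}\|w_0g\|\qquad(0<\delta\le1),
\label{interp}\\
\int_0^\delta g^2\le C\delta\int_0^{2\delta}yg_y^2
 +C\delta^{-2}\int_0^{2\delta}y^2g^2\qquad(\delta>0,\ C\text{ universal}).
\label{wall}
\end{gather}
If $g(x,y)$ vanishes at $x=0$ or at $x=L$, then for any weight $w(y)$ and any $x_0$,
\begin{equation}\label{side}
\|wg\|\le L\|wg_x\|,\qquad \|wg\|^2_{x=x_0}\le2\|wg\|\,\|wg_x\| .
\end{equation}
If $g$ vanishes at $y=0$, then
\begin{equation}\label{quot}
\|\De^k(g/u_s)\|\lesssim\sum_{j=1}^{k+1}\|\De^jg\|\qquad(1\le k\le3),
\end{equation}
and the same holds on the line $x=0$ with $\p_y$ in place of $\De$.
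\end{lemma}

\begin{proof}
The bounds \eqref{hardy} are Hardy's inequality and its dual; for the second, note
that $\rho|g|\le\int_y^\infty\rho|g_y|$. The bound \eqref{interp} holds on each unit
interval, where $w_0$ is comparable to a constant. For \eqref{wall}, apply
$\|f\|\le2\|yf_y\|$ to $f=\chi(y/\delta)g$. Integration in $x$ gives \eqref{side}.
For \eqref{quot}, use $g/u_s=(y/u_s)\int_0^1g_y(x,ty)\ud t$ and Minkowski's
inequality when $y\le1$, and \eqref{symb} and Hardy's inequality when $y\ge1$.
\end{proof}

\subsection{Estimates, Existence and Uniqueness}

In this subsection primes denote $y$ derivatives, and coefficients are evaluated
at $x=0$. Define
\[
\mathcal Lf=\mathcal A\big((1+x)f\big)\big|_{x=0}
=f''''-u_sf''+f\Le u_s-v_sf'''+f'\Le v_s .
\]
Let $Z_0$ be the Banach space of $f$ with $f(0)=f'(0)=f'(\infty)=0$ and
$[f]:=\sum_{j=2}^4\|w_0f^{(j)}\|<\infty$. By \eqref{hardy},
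\begin{equation}\label{f.low}
\|f/y\|+\|\rho f'\|+\|f'\|_\infty\lesssim[f],\qquad
\|f\|_\infty\le\|\rho^{-1}\|\,\|\rho f'\|\lesssim\eps^{-\frac14}[f].
\end{equation}

\begin{proposition}\label{prop.L}
If $w_0F\in L^2$, then $\mathcal Lf=F$ has a unique solution in $Z_0$, and
$[f]\lesssim\|w_0F\|$.
\end{proposition}

\begin{proof}
\textit{Step 1: Coercivity.} Let $f\in Z_0$ be a solution, $g=f/u_s$ and
$e=\int u_sg''^2+\int u_s^2g'^2$. Then $g(0)=0$, and $\|g'\|^2\lesssim e$ by
\eqref{wall}. We have $u_sf''-u_s''f=(u_s^2g')'$,
$v_sf'''-v_s''f'=(v_sf''-v_s'f')'$ and $f''(0)=2u_s'(0)g'(0)$. Integration by parts
therefore gives
\[
(F,g)=e+u_s'(0)g'(0)^2+\int(\alpha g'^2+\beta gg')+\eps(u_{sxx}f+v_{sxx}f',g),
\]
where
\[
\alpha=-2u_s''+\tfrac32(v_su_s'-v_s'u_s),\qquad \beta=-u_s'''+v_su_s''-v_s'u_s' .
\]
By \eqref{P1}, $\eps y^2|u_{sxx}|+\eps y|v_{sxx}|\lesssim\sqrt\eps$, so the last
term is $O(\sqrt\eps\,e)$ by Hardy's inequality. By \eqref{close}, an error of the
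same size is made if we compute $\alpha,\beta$ from $[\bar u,\bar v]$ and integrate
only over $I=(0,\eps^{-1/4})$.

Let $C_0$ denote constants that depend only on $[\hat u,\hat v]$. By
\eqref{scaling}, the new coefficients satisfy
$|\alpha|+y|\beta|\le C_0\lambda^4/\sigma$, and
$C_0u_s\ge\lambda^2\sigma^{-1}\min\{\lambda y,1\}$ on $I$. So \eqref{wall} with
$\delta=\sigma^{1/3}/\lambda$ gives $\int_Ig'^2\le C_0\sigma^{4/3}\lambda^{-4}e$. Hence
\[
\big(1-C_0\sigma^{\frac13}-C\sqrt\eps\big)e\le(F,g)\le2\|yF\|\,\|g'\| .
\]
For small $\sigma$ and $\eps$ we conclude that
$\|f'\|+\|f''\|\lesssim\sqrt e\lesssim\|w_0F\|$.

\textit{Step 2: Weights.} The function $z=f''$ solves $z''-v_sz'-u_sz=F_1$, where
$F_1=F-f\Le u_s-f'\Le v_s$. By Step 1 and \eqref{symb},
$\|w_0F_1\|\lesssim\|w_0F\|$. Multiplying by $-W^2z$, with $W=y\rho$, we get
\[
\int W^2(z'^2+u_sz^2)=\frac12\int\big((W^2)''+(v_sW^2)'\big)z^2-\int W^2F_1z .
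\]
The coefficient of $z^2$ on the right is $O(\rho w_0)$, and
$\rho w_0\le\delta w_0^2+C_\delta$ for every $\delta>0$. Therefore
$\|w_0z\|\lesssim\|z\|+\|w_0F_1\|$. The equation and \eqref{interp} now give
$[f]\lesssim\|w_0F\|$.

\textit{Step 3: Existence.} The operator $f\mapsto w_0(f''''-u_\infty f'')$ is an
isomorphism from $Z_0$ onto $L^2$. Indeed, the decaying solutions of
$z''-u_\infty z=F$ differ by multiples of $e^{-\sqrt{u_\infty}\,y}$, and exactly one
of them has $\int z=0$. The other terms of $\mathcal L$ are compact, by
\eqref{symb}, \eqref{f.low} and Rellich's theorem. Thus $\mathcal L$ has index zero,
and it is injective by Step 2.
\end{proof}

\section{Formulation of DNS}

\subsection{Solvability of DNS}

Let $Z$ be the space of $v$ with $w_0v\in H^4(\Omega)$ that satisfy \eqref{BCv}. For
$v\in Z$ put $p=v_x/u_s$. The DNS operator is
\begin{align*}
\mathcal Dv&=\p_x\mathcal A(I_xv)=\Le^2v-u_s\Le v_x+v_x\Le u_s+Jv
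=\Le^2v-\De\cdot(u_s^2\De p)+Jv,\\
Jv&=-v_s\Le v_y+v_y\Le v_s-u_{sx}\Le v+v\Le u_{sx}
-v_{sx}(I_xv_{yyy}+\eps v_{xy})+(I_xv_y)\Le v_{sx} .
\end{align*}
By the proof of \eqref{quot}, $w_0p\in H^2(\Omega)$. This suffices for every
integration by parts below. From \eqref{BCv},
\begin{equation}\label{BCp}
p=0,\ \ v_{xyy}=2u_{sy}p_y\ \text{ at }y=0,\qquad p=0\ \text{ at }x=L,\qquad
u_sp_x=-u_{sx}p\ \text{ at }x=0 .
\end{equation}
(The term $u_sp_{yy}$ in $v_{xyy}$ has zero trace at $y=0$, because it lies in $H^1$
and its quotient by $y$ lies in $L^2$.) We use three norms:
\begin{align*}
S&=\|w_0\De^4v\|+\|w_0\De^2v_x\|,\qquad\qquad D=\|\rho\De p\|,\\
E^2&=\|\rho\sqrt{u_s}\,\De^2p\|^2+L^{-1}\|\rho u_s\De p\|^2+\|p_y\|^2_{y=0}
+\|\rho u_sp_y\|^2_{x=0}+\eps\|\rho u_sp_x\|^2_{x=L} .
\end{align*}
The following result is proved at the end of Section \ref{sec.ap}.

\begin{proposition}\label{prop.D}
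If $w_0G\in L^2$, then $\mathcal Dv=G$ has a unique solution in $Z$. For any
decomposition $G=G_1+G_2$,
\begin{equation}\label{D.est}
S+E\lesssim\eps^{-\frac1{16}}|G_1|_2+\eps^{-\frac12}\|w_0G_2\| .
\end{equation}
\end{proposition}

\begin{lemma}\label{lem.fred}
If $v\in H^4(\Omega)$ satisfies \eqref{BCv}, then
\begin{equation}\label{bilap}
\|\De^4v\|\lesssim\|\Le^2v\|,\qquad \|\De^2v_x\|=\|\Le v_x\| .
\end{equation}
Moreover, $w_0\mathcal D:Z\to L^2$ is a Fredholm operator of index zero.
\end{lemma}

\begin{proof}
Expand $v=\sum v_\xi(y)\sin\xi x$ over $\xi=(j+\frac12)\pi/L$, $j\ge0$. The
conditions at $x=0,L$ say precisely that this series may be differentiated four
times term by term. On each mode $\Le^2$ acts as $(\p_y^2-k^2)^2$, with
$k=\sqrt\eps\,\xi$. For $k=1$ this is an isomorphism from
$H^4\cap H^2_0(\mathbb R_+)$ onto $L^2$, by Lax--Milgram. Rescaling $y$ gives
$\sum_{i\le4}k^{4-i}\|\p_y^iv_\xi\|\le C\|(\p_y^2-k^2)^2v_\xi\|$ for all $k>0$.
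Hence $\Le^2$ is invertible and the first bound holds. The second is one
integration by parts on each mode.

For $t\ge0$, integration by parts also gives
\[
-(\Le^2v-t\Le v_x,v_{xx})=\|\De^2v_x\|^2
+\tfrac t2\big(\|v_{xy}\|^2_{x=0}+\eps\|v_{xx}\|^2_{x=L}\big).
\]
With $\|v_{xx}\|\le L\|v_{xxx}\|$ and \eqref{bilap}, this yields
$\|v\|_{H^4}\le C_\eps\|\Le^2v-t\Le v_x\|$ for $0\le t\le u_\infty$. By the method of
continuity, $\Le^2-u_\infty\Le\p_x$ is invertible. The operator
$w_0\mathcal Dw_0^{-1}$ differs from it by terms of order at most three whose
coefficients tend to zero as $y\to\infty$. These terms are compact.
\end{proof}

\subsection{Basic Estimates}

\begin{lemma}\label{lem.low}
For $v\in Z$ and $0\le x_0\le L$,
\begin{gather}
\|\rho p/y\|\lesssim D\lesssim L^{\frac16}E,\qquad
\|\rho\{\De v_x,v_x/y\}\|\lesssim\min\{S,D\},\label{low1}\\
\|\{w_0\De^2v_x,\ w_0\De v_x,\ \rho v_x\}\|_{x=x_0}\lesssim\eps^{-\frac12}S,
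\label{low2}\\
\|\{w_0\De^3v,\ w_0\De^2v,\ \rho\De v,\ \rho v/y\}\|\lesssim\sqrt L\,S,
\label{low3}\\
\|w_0Jv\|\lesssim\sqrt L\,S,\qquad \|w_0Jv\|_{x=0}\lesssim\sqrt\eps\,S,\qquad
\|w_0(\p_xJv+v_s\Le v_{xy})\|\lesssim S .\label{low4}
\end{gather}
\end{lemma}

\begin{proof}
The function $p$, and each derivative of $v$ of order at most three, vanishes at
$x=0$ or at $x=L$. So \eqref{side} applies to all of them. For $g=p$ or $g=v_x$,
Hardy's inequality for $\rho g$ gives
$\|\rho g/y\|\lesssim\|\rho g_y\|+\sqrt\eps\|\rho g\|\lesssim\|\rho\De g\|$. By
\eqref{wall} and \eqref{us}, $D^2\lesssim(\delta+\delta^{-2}L)E^2$ for
$\delta\le\frac12$, and we take $\delta=L^{1/3}$. Next, $\|\rho\De v_x\|\lesssim S$ by
\eqref{hardy}, and $|\De v_x|\lesssim|\De p|+|p|/y$ by \eqref{symb}. This proves
\eqref{low1}.

Both \eqref{low2} and \eqref{low3} now follow from \eqref{side}, except for the
bound on $v_{yyy}$. For that, use $\|w_0v_{yy}\|\le LS$ and \eqref{interp} with
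$\delta=\sqrt L$. Finally, \eqref{low4} follows term by term from
\eqref{low1}--\eqref{low3} and \eqref{symb}; note that $Jv=-\eps v_{sx}v_{xy}$ at
$x=0$.
\end{proof}

\begin{lemma}\label{lem.S}
If $v\in Z$ and $\mathcal Dv=G$, then $S\lesssim E+\|w_0G\|$.
\end{lemma}

\begin{proof}
The function $\zeta=\Le v$ solves the convection-diffusion equation
\[
\Le\zeta-u_s\zeta_x=g:=G-v_x\Le u_s-Jv .
\]
Put $M=\|w_0G\|+E+\sqrt L\,S$, so that $\|w_0g\|\lesssim M$. Apply \eqref{bilap} to
$w_0v$. The commutators with $w_0$ are bounded by \eqref{low1} and \eqref{low3}, so
\[
S\lesssim\|w_0\Le\zeta\|+\|w_0\zeta_x\|+M\lesssim\|w_0\zeta_x\|+M .
\]
Now $z=y\rho\zeta$ vanishes at $y=0$ and at $x=0$, and $z_x=0$ at $x=L$. It solves
$\Le z-u_sz_x=\tilde g$, where
$\tilde g=y\rho g+2(y\rho)_y\zeta_y+(y\rho)_{yy}\zeta$ satisfies
$\|\tilde g\|\lesssim M$. Testing against $-z_x$ gives
\[
\|\sqrt{u_s}\,z_x\|^2+\tfrac12\|z_y\|^2_{x=L}+\tfrac\eps2\|z_x\|^2_{x=0}
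=-(\tilde g,z_x)\lesssim M\|w_0\zeta_x\| .
\]
This controls $w_0\zeta_x$ on $y\ge1$. On $y\le1$, the $L^2$ norm of
$\zeta_x=\Le(u_sp)$ is $O(E)$. Hence $\|w_0\zeta_x\|\lesssim M$ and $S\lesssim M$. For
small $L$ the term $\sqrt L\,S$ is absorbed.
\end{proof}

\section{\textit{a-priori} Estimates for DNS}\label{sec.ap}

Throughout this section $v\in Z$ solves $\mathcal Dv=G_1+G_2$. We set
\begin{gather*}
\ell=\eps^{\frac38},\qquad R=\ell/\sqrt\eps=\eps^{-\frac18},\qquad
T=\|\rho p/\br y\|_{x=0},\\
\mathcal E=(S+E)D+\eps^{\frac18}ST+|G_1|_2(D+T)+\eps^{-\frac12}\|w_0G_2\|D .
\end{gather*}
The quantity $\mathcal E$ collects the error terms. Most of them are estimated by
the following consequence of \eqref{low1}:
\begin{equation}\label{pair}
\iint|g|\,\rho^2\big(|p|+|\De p|\big)\lesssim\|w_0g\|D,\qquad
\int_{x=0}|g|\,\rho^2|p|\le\|w_0g\|_{x=0}\,T .
\end{equation}

\subsection{The Quotient Estimate}

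\begin{lemma}\label{lem.id}
Let $\kappa\ge0$ be smooth, and let $\mu=-\kappa_x$. Assume that
$|\De^j\kappa|\lesssim\rho^2$ for $j\le2$ and that $0\le\mu\lesssim\rho^2/\ell$. Then
\begin{equation}\label{id}
\begin{aligned}
\iint\kappa u_s|\De^2p|^2+\int_{y=0}\kappa u_{sy}p_y^2
+\frac12\int_{x=0}\kappa u_s^2p_y^2&+\frac\eps2\int_{x=L}\kappa u_s^2p_x^2
+\mathcal I_\kappa\\
&\le C\mathcal E+C\eps\int_{x=0}\mu p^2,
\end{aligned}
\end{equation}
where
\[
\mathcal I_\kappa=\iint u_s^2\Big(\tfrac32\mu\,\eps p_x^2+\tfrac12\mu p_y^2
-\kappa_yp_xp_y+p\,\De\mu\cdot\De p\Big).
\]
\end{lemma}

\begin{proof}
We test the equation against $-\psi_x$, where $\psi=\kappa p$. By \eqref{BCp}, $\psi$
vanishes at $y=0$ and at $x=L$. At $x=0$ we have $|p_x|\lesssim|p|$, and hence
$|\psi_x|\lesssim\ell^{-1}\rho^2|p|$.

\textit{Step 1: $\Le^2$ Terms.} Since $v_{yyy}=0$ at $x=0$,
\[
-(v_{yyyy},\psi_x)=(v_{yyy},\psi_{xy})=-(v_{xyyy},\psi_y)
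=(v_{xyy},\psi_{yy})+(v_{xyy},\psi_y)_{y=0} .
\]
One integration by parts in each of the other two terms of $\Le^2$ gives
\[
-(\Le^2v,\psi_x)=(\De^2v_x,\De^2\psi)+2\int_{y=0}\kappa u_{sy}p_y^2
+(\eps^2v_{xxx},\psi_x)_{x=0} .
\]
By \eqref{low2}, the last term is $O(\sqrt\eps\,\ell^{-1}ST)=O(\eps^{1/8}ST)$. By
\eqref{pair}, replacing $\De^2\psi$ with $\kappa\De^2p$ costs $O(SD)$. Since
$v_x=u_sp$, $|u_{sx}|\lesssim u_s$ and $|\De^2u_s|\lesssim u_s/y$,
\[
\De^2v_x:\De^2p=u_s|\De^2p|^2+u_{sy}\,\p_y|\De p|^2
+O\big(u_s|\De^2p|\,(|\De p|+|p|/y)\big).
\]
Multiply by $\kappa$ and integrate. The last term contributes $O(ED)$, and the middle
one contributes $-\int_{y=0}\kappa u_{sy}p_y^2+O(D^2)$. We obtain the first two terms of
\eqref{id}, up to $O(\mathcal E)$.

\textit{Step 2: Rayleigh Terms.} Write $\psi_x=\kappa p_x-\mu p$ and integrate by parts.
Interior terms containing $u_{sx}$ are $O(D^2)$, so
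\begin{align*}
\big(\De\cdot(u_s^2\De p),\kappa p_x\big)
={}&\iint u_s^2\Big(\frac\mu2(\eps p_x^2-p_y^2)-\kappa_yp_xp_y\Big)\\
&+\frac12\int_{x=0}\kappa u_s^2(p_y^2-\eps p_x^2)
+\frac\eps2\int_{x=L}\kappa u_s^2p_x^2+O(D^2),\\
-\big(\De\cdot(u_s^2\De p),\mu p\big)
={}&\iint u_s^2\big(\mu|\De p|^2+p\,\De\mu\cdot\De p\big)
+\eps\int_{x=0}\mu u_s^2pp_x .
\end{align*}
The terms at $x=0$ that contain $p_x$ are $O(\eps\int_{x=0}(\kappa+\mu)p^2)$, and
$\eps\int_{x=0}\kappa p^2\lesssim D^2$ by \eqref{side}. Adding the two identities gives
the remaining terms of \eqref{id}.

\textit{Step 3: $Jv$ and Forcing Terms.} For $g=Jv-G_1$ we have
$-(g,\psi_x)=(g_x,\psi)+(g,\psi)_{x=0}$. By \eqref{low4} and \eqref{pair} this is
$O(\mathcal E)$, apart from the term
\[
-(v_s\Le v_{xy},\psi)=(\Le v_x,\p_y(v_s\psi))=O(SD).
\]
Finally, $|(G_2,\psi_x)|\lesssim(\eps^{-1/2}+\ell^{-1})\|w_0G_2\|D$ by \eqref{pair}.
\end{proof}

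\begin{corollary}\label{cor.E}
$E^2\lesssim\mathcal E$.
\end{corollary}

\begin{proof}
Take $\kappa=(2-x/L)\rho^2$, so that $\mu=\rho^2/L$. We have
$|\kappa_y|+L|\De\mu|\lesssim\sqrt\eps\,\rho^2$. By \eqref{side},
$\sqrt\eps\|\rho p\|\le LD$ and $\eps\|\rho p\|^2_{x=0}\le2LD^2$. So the last two terms of
$\mathcal I_\kappa$ and the last term of \eqref{id} are $O(D^2)$. What remains on the
left of \eqref{id} is comparable to $E^2$.
\end{proof}

\subsection{The Trace Estimate}

Let $p^0=p|_{x=0}$ and $p_*=p^0(1)$. Hardy's inequalities on $(0,1)$ and on
$(1,\infty)$ give $\|(p^0-p_*)/\br y\|\lesssim\|u_sp^0_y\|\le E$. For $Y\ge1$ we have
$\br y^{-1}\le\sqrt\eps$, and $\sqrt\eps\|\rho p^0\|\lesssim D$. Therefore
\begin{equation}\label{T}
T\lesssim|p_*|+E,\qquad \Big\|\frac{p^0}{R+y}\Big\|^2\lesssim\frac{p_*^2}R+E^2 ,
\end{equation}
and only the number $p_*$ remains to be estimated.

\begin{lemma}\label{lem.trace}
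$p_*^2\lesssim R\,\mathcal E$.
\end{lemma}

\begin{proof}
\textit{Step 1: Energy near the corner.} We claim that
\begin{equation}\label{E1}
E_1^2:=\frac1\ell\int_0^\ell\!\!\int_0^Ru_s^2|\De p|^2\ud y\ud x
\lesssim\frac{p_*^2}R+\mathcal E .
\end{equation}
Use Lemma \ref{lem.id} with $\kappa=\ell/r$, where $r=\ell+x+Y/10$. Then
\[
\mu=\frac\ell{r^2},\qquad \kappa_y=-\frac{\sqrt\eps\,\mu}{10},\qquad
\De\mu=-\frac{2\sqrt\eps\,\mu}r\Big(1,\frac1{10}\Big).
\]
Let $X_0,X_1,X_2$ be the norms of $\sqrt\eps\,p/r$, $\sqrt\eps\,p_x$, $p_y$ in
$L^2(\mu u_s^2\ud x\ud y)$, and let $X_*=\|p^0/(R+y)\|$. By Cauchy--Schwarz,
\[
\mathcal I_\kappa\ge\tfrac32X_1^2+\tfrac12X_2^2-\tfrac1{10}X_1X_2
-2X_0\big(X_1+\tfrac1{10}X_2\big).
\]
If $f|_{x=0}=0$, then $\int_0^Lf^2r^{-4}\ud x\le\frac23\int_0^Lff_xr^{-3}\ud x$, and so
$\|f/r^2\|_{L^2_x}\le\frac23\|f_x/r\|_{L^2_x}$. Apply this to $f=p-p^0$. By \eqref{us},
$u_s=(1+O(L))u_s|_{x=0}$. Also $\eps\ell\int_0^Lr^{-4}\ud x\lesssim(R+y)^{-2}$. For small
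$L$ we get $X_0\le\frac7{10}X_1+CX_*$, and thus
\[
\mathcal I_\kappa\ge\tfrac1{10}X_1^2+\tfrac12X_2^2-\tfrac6{25}X_1X_2-CX_*(X_1+X_2)
\ge\tfrac1{40}(X_1^2+X_2^2)-CX_*^2 .
\]
The last term of \eqref{id} is $O(\ell X_*^2)$, and $\mu\approx1/\ell$ on
$(0,\ell)\times(0,R)$. So \eqref{E1} follows from \eqref{T} and Corollary \ref{cor.E}.

\textit{Step 2: Averaging over paths.} Let $2/R\le t<1$. For $x\in(t\ell,\ell)$ put
$\eta=x/\sqrt\eps\in(2,R)$. We integrate the gradient of $p$ along the path
\[
(0,1)\to(0,\eta)\to(x,\eta)\to(x,1/\eta)\to(x,0),
\]
at the end of which $p=0$. Apply Cauchy--Schwarz on each leg. On the third leg use
$\int_{1/\eta}^\eta u_s^{-2}\ud y\lesssim\eta$, and on the fourth use \eqref{wall} with
$\delta=1/\eta$. For almost every $x$, this gives
\[
p_*^2\lesssim\eta E^2+x\int_0^\ell p_x(s,\eta)^2\ud s
+\eta\int_0^R(u_s^2p_y^2)(x,y)\ud y+\eta^{-2}\int_0^1(u_sp_{yy}^2)(x,y)\ud y .
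\]
Integrate over $(t\ell,\ell)$ against $\ud x/x$. The first term gives at most $RE^2$.
The second and third give $O(\eps^{-1/2}\ell E_1^2)=O(RE_1^2)$. The fourth gives at
most $\eps(t\ell)^{-3}E^2$, which equals $t^{-3}RE^2$ by the choice of $\ell$. With
\eqref{E1} and Corollary \ref{cor.E}, we obtain
\[
p_*^2\log(1/t)\le Cp_*^2+Ct^{-3}R\,\mathcal E ,
\]
where $C$ does not depend on $t$. Now fix $t=e^{-C-1}$, which is allowed for small $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.D}]
Let $\Gamma$ be the right side of \eqref{D.est}. Corollary \ref{cor.E}, \eqref{low1},
\eqref{T}, and Lemmas \ref{lem.trace} and \ref{lem.S} give
\[
E\lesssim\sqrt{\mathcal E},\qquad D\lesssim L^{\frac16}\sqrt{\mathcal E},\qquad
T\lesssim\eps^{-\frac1{16}}\sqrt{\mathcal E},\qquad S\lesssim\sqrt{\mathcal E}+\Gamma .
\]
Inserting these in the definition of $\mathcal E$, we find
$\mathcal E\lesssim(L^{1/6}+\eps^{1/16})\mathcal E+\Gamma\sqrt{\mathcal E}$. Hence
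$\sqrt{\mathcal E}\lesssim\Gamma$, which proves \eqref{D.est}. In particular $\mathcal D$
is injective, and so it is bijective by Lemma \ref{lem.fred}.
\end{proof}

\section{Solution to DNS and NS}\label{sec.NS}

Let $\mathcal Z$ be the space of functions $\phi=(1+x)v^0+I_xv$ with $v^0\in Z_0$ and
$v\in Z$, and set
\[
\|\phi\|_{\mathcal Z}=[v^0]+\eps^{\frac1{16}}(S+E).
\]
For fixed $\eps$ and $L$, the norm $S+E$ is equivalent to $\|w_0v\|_{H^4}$, so
$\mathcal Z$ is a Banach space.

\begin{proposition}\label{prop.A}
If $|F|_2<\infty$, then $\mathcal A\phi=F$ has a unique solution in $\mathcal Z$, and
\begin{equation}\label{A.est}
\|\phi\|_{\mathcal Z}\lesssim\|w_0F\|_{x=0}
+\min\big\{|F_x|_2,\ \eps^{-\frac7{16}}\|w_0F_x\|\big\}.
\end{equation}
\end{proposition}

\begin{proof}
The equation is equivalent to its trace at $x=0$ together with its $x$ derivative:
\[
\mathcal Lv^0=F|_{x=0}-\mathcal Tv,\qquad \mathcal Dv=F_x-\mathcal Bv^0,
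\]
where
\begin{align*}
\mathcal Tv&=(2\eps v_{xyy}+\eps^2v_{xxx}-\eps v_sv_{xy})|_{x=0},\\
\mathcal Bf&=\p_x\big\{(1+x)(f''''-v_sf'''+f'\Le v_s)-u_sf''+f\Le u_s\big\}.
\end{align*}
By \eqref{low2}, $\|w_0\mathcal Tv\|\lesssim\sqrt\eps\,S$. By \eqref{symb} and
\eqref{f.low}, $|\mathcal Bf|_2\lesssim[f]$. Propositions \ref{prop.L} and \ref{prop.D}
then show that $\mathcal L^{-1}\mathcal T\mathcal D^{-1}\mathcal B$ has norm
$O(\eps^{7/16})$ on $Z_0$. So the system is uniquely solvable. Taking $F_x$ as part of
$G_1$, or as $G_2$, gives the two bounds in \eqref{A.est}.
\end{proof}

\begin{lemma}\label{lem.X}
Let $\Phi=\Phi_*+\phi$ and $\mathbf u=(v,h-v^0_y,v^0)$ be related by \eqref{split}. Then
$\phi\in\mathcal Z$ if and only if $\mathbf u\in\mathcal X$, and
\begin{align}
\|\mathbf u\|_{\mathcal X}&\lesssim1+\|\phi\|_{\mathcal Z},\label{XZ}\\
|\Le\Phi_x|_2+|\Le\Phi_y|_2+\eps^{\frac14}\big(|\Phi_x|_\infty+|\Phi_y|_\infty\big)
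&\lesssim1+\eps^{-\frac1{16}}\|\phi\|_{\mathcal Z},\label{emb1}\\
|\Phi_x|_\infty+|\Phi_y|_\infty&\lesssim1+\eps^{-\frac12}\|\mathbf u\|_{\mathcal X}.
\label{emb2}
\end{align}
If $\Phi$ is replaced by $\phi$, then \eqref{emb1} holds without the term $1$.
\end{lemma}

\begin{proof}
\textit{Proof of \eqref{XZ}.} We have $[u^0,v^0]_B\lesssim1+[v^0]$ by \eqref{data},
\eqref{quot} and \eqref{f.low}. Here we also use that
$w_0|q^0_{yy}|\lesssim w_0|v^0_{yy}|+|v^0_y|+|v^0|/y$ for $y\ge1$. Next,
$||||v||||_1\le||||v||||_{w_0}\lesssim S$ by \eqref{low2}.

Write $q_x=p-bq$ with $b=u_{sx}/u_s$. The contribution of $p$ to $|||q|||_1$ is $O(E)$.
By \eqref{quot} applied to $v$ and $bv$, and by \eqref{low3},
\[
\|\{\De q,\De^2q,\De^3q,\De(bq),\De^2(bq)\}\|\lesssim S .
\]
This bounds the other interior terms and the traces at $y=0$. At $x=0$ we have
$(bq)_y=0$. At $x=L$ we have $u_s(bq)_x=(b_x-b^2)v$, and
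$\sqrt\eps\|v\|_{x=L}\lesssim S$. Thus $|||q|||_1\lesssim S+E$.

For the weight $w_0$, only the region $y\ge1$ is new. There, \eqref{symb} and Lemma
\ref{lem.low} bound $w_0\{q_{yyy},\De^2q_x\}$ in $L^2$ by $CS$, and
\[
w_0|\De q_x|\lesssim w_0(|\De v_x|+|\De v|)+\rho(|v_x|+|v|).
\]
So \eqref{low2} gives $|||q|||_{w_0}\lesssim E+\eps^{-1/2}S$. Since
$\frac14-\frac3{16}=\frac1{16}$, we obtain \eqref{XZ}.

\textit{Proof of \eqref{emb1}.} By \eqref{data}, $\Phi_*$ contributes $O(1)$ to each of
the four norms. We have $\phi_x=v^0+v$ and $\phi_y=(1+x)v^0_y+I_xv_y$. So the claim
follows from \eqref{f.low}, Lemma \ref{lem.low} and the bounds
\[
\|v_x\|_{L^2_xL^\infty_y}\lesssim\eps^{-\frac14}\|\De v_x\|,\qquad
\|v_y\|_{L^2_xL^\infty_y}\lesssim\|\De v_x\|+\|v_{yyyy}\| .
\]
These come from $\|g\|^2_{L^\infty_y}\le2\|g\|_{L^2_y}\|g_y\|_{L^2_y}$, interpolation
and \eqref{side}.

\textit{Proof of \eqref{emb2}.} Let $\mathbf u\in\mathcal X$. Then $v\in Z$ by
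\eqref{side}, and $[v^0]\lesssim[u^0,v^0]_B$ by \eqref{symb}, so $\phi\in\mathcal Z$. From
$v_x=u_sq_x+u_{sx}I_xq_x$, Hardy's inequality and \eqref{wall}, we get
$\|\De v_x\|\lesssim\|\De q_x\|\lesssim|||q|||_1\le\eps^{-1/4}\|\mathbf u\|_{\mathcal X}$.
Insert this in the last display and use \eqref{f.low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The profiles are given by Theorem \ref{thm.construct}. By \eqref{eq.Phi} and
\eqref{split}, we must solve
\begin{equation}\label{fix}
\phi=\mathcal A^{-1}(F_R-\mathcal A\Phi_*)
-\eps^{N_0}\mathcal A^{-1}Q(\Phi_*+\phi,\Phi_*+\phi)\quad\text{in }\mathcal Z .
\end{equation}
The first term on the right is $O(1)$ in $\mathcal Z$. For $F_R$ this follows from
\eqref{P2} and the second bound in \eqref{A.est}. The same bound applies to
$\mathcal AI_xa^\eps$, because $|\mathcal AI_xa^\eps|_2\lesssim\sqrt\eps$ by \eqref{data}.
For $\mathcal A\int_0^yh=h'''-v_sh''+h\Le v_s$ we use the first bound in \eqref{A.est}.

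For the quadratic term, \eqref{A.est} gives
\begin{equation}\label{Q}
\|\mathcal A^{-1}Q(\Phi,\Psi)\|_{\mathcal Z}\lesssim
\eps^{-\frac7{16}}\big(|\Phi_x|_\infty+|\Phi_y|_\infty\big)
\big(|\Le\Psi_x|_2+|\Le\Psi_y|_2\big).
\end{equation}
By \eqref{emb1}, on any fixed ball of $\mathcal Z$ the last term of \eqref{fix} has size
and Lipschitz constant $O(\eps^{N_0-13/16})$. The contraction principle gives a solution
with $\|\phi\|_{\mathcal Z}\lesssim1$, and \eqref{main.X} follows from \eqref{XZ}. By
\eqref{emb1},
\[
\eps^{N_0}\big(\|u^{(\eps)}\|_\infty+\|v^{(\eps)}\|_\infty\big)
\lesssim\eps^{N_0-\frac5{16}}\le\sqrt\eps .
\]
Together with \eqref{P1}, this is \eqref{main.inviscid}.

Let $\tilde{\mathbf u}\in\mathcal X$ be another solution, with stream function
$\tilde\Phi$. Then $\varphi=\tilde\Phi-\Phi$ belongs to $\mathcal Z$ and solves
$\mathcal A\varphi=-\eps^{N_0}\{Q(\tilde\Phi,\varphi)+Q(\varphi,\Phi)\}$. By \eqref{Q},
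\eqref{emb1} and \eqref{emb2},
\[
\|\varphi\|_{\mathcal Z}\lesssim
\big(\eps^{N_0-1}\|\tilde{\mathbf u}\|_{\mathcal X}+\eps^{N_0-\frac{13}{16}}\big)
\|\varphi\|_{\mathcal Z}.
\]
So $\varphi=0$ if $\|\tilde{\mathbf u}\|_{\mathcal X}\le c\,\eps^{1-N_0}$ with $c$ small.
\end{proof}

\appendix
\part*{Appendix}

\begin{theorem}\label{thm.construct}
Assume the following about the profile data.
\begin{enumerate}
\item The shear flow satisfies $u^0_e\gtrsim1$, and $u^0_e-u_\infty$ is regular.
\item The function $u_0=\bar u|_{x=0}$ is positive for $y>0$, $u_0-u^0_e(0)$ is regular,
and $u_0(0)=u_0''(0)=u_0'''(0)=0<u_0'(0)$.
\item For $1\le i\le4$, the data $u^i_p|_{x=0}$, $u^i_e|_{x=0}$, $v^i_e|_{x=0}$ and
$L^{-1}(v^i_e|_{x=L}-v^i_e|_{x=0})$ are regular.
\item The parabolic and elliptic compatibility conditions at the corners, recalled in
Appendices \ref{app.P} and \ref{app.E}, hold to a sufficiently high order.
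\end{enumerate}
Then for small $L$ the profiles in \eqref{exp}, with $n=4$, exist and are regular, and
$\bar u\approx\min\{y,1\}$. The field $[u_s,v_s]$ is divergence-free, vanishes at $y=0$,
and satisfies \eqref{P1} and $|\NS[u_s,v_s]|_2\lesssim\eps^{9/4}$. In particular,
\eqref{P2} holds for $N_0\le\frac32$.
\end{theorem}

The proof has finitely many steps. Each step gives any prescribed order of regularity,
provided its inputs have a high enough order and $L$ is small.

\section{Derivation of Equations}

We require each profile to be divergence-free, with
\[
v^i_p=\int_y^\infty u^i_{px},\qquad u^i_p(x,0)=-u^i_e(x,0),\qquad
v^{i+1}_e(x,0)=-v^i_p(x,0)\qquad(0\le i\le4).
\]
The cutoff of the last layer in \eqref{exp} is realized by the explicit divergence-free
field
\[
u^5_e=\chi'(Y)\int_0^\infty u^4_p\ud y,\qquad v^5_e=-\chi(Y)\,v^4_p(x,0).
\]
Thus we put $u_E=\sum_{i=0}^5\eps^{i/2}u^i_e$ and $v_E=\sum_{i=1}^5\eps^{i/2}v^i_e$, and
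\[
u_s=u_E+\sum_{i=0}^4\eps^{\frac i2}u^i_p,\qquad
v_s=\eps^{-\frac12}v_E+\sum_{i=0}^4\eps^{\frac i2}v^i_p .
\]
This field vanishes at the wall. With $\Delta=\p_{xx}+\p_{YY}$,
\[
\NS[u_E,\eps^{-\frac12}v_E]=\sqrt\eps\,\big\{v_E\Delta u_E-u_E\Delta v_E
-\eps\Delta(u_{EY}-v_{Ex})\big\}.
\]
The coefficient of $\eps^{i/2}$ in the braces vanishes when
\begin{equation}\label{Eul}
-\Delta v^i_e+\frac{u^0_{eYY}}{u^0_e}v^i_e=F^i,
\end{equation}
where $F^i$ is regular and involves only Euler profiles of index less than $i$.

Every other term of $\NS[u_s,v_s]$ contains a Prandtl profile, and so decays in $y$. In
these terms we expand the Euler factors by Taylor's formula in $Y=\sqrt\eps\,y$. The
coefficient of $\eps^0$ is the $y$ derivative of \eqref{Pr}. For $i\ge1$, we integrate the
coefficient of $\eps^{i/2}$ from $y=\infty$ and use $v^{i+1}_e(x,0)=-v^i_p(x,0)$. It
vanishes when $u=u^i_p$ and $v=-\int_0^yu_x$ solve
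\begin{equation}\label{LP}
\bar uu_x+\bar u_xu+\bar vu_y+\bar u_yv-u_{yy}=f^i .
\end{equation}
Here $f^i$ is regular. It involves Prandtl profiles of index less than $i$ and Euler
profiles of index at most $i$.

We solve \eqref{Pr}, and then \eqref{Eul} and \eqref{LP} in turn for $i=1,\dots,4$, with
$u^i_e=u^i_e|_{x=0}-I_xv^i_{eY}$. What is left of $\NS[u_s,v_s]$ is $\eps^3$ times a
regular function of $(x,Y)$, plus $\eps^{5/2}$ times a regular function of $(x,y)$. Its
$|\cdot|_2$ norm is $O(\eps^{3-3/4})$. So Theorem \ref{thm.construct} follows once these
three equations are solved.

\begin{remark}
In \cite{GI} some higher order terms are distributed differently among the correctors.
This does not affect Sections \ref{sec.L}--\ref{sec.NS}, which use the correctors only
through \eqref{P1} and \eqref{P2}. Also, the inflow datum for \eqref{LP} is described
there by $v|_{x=0}$, subject to an integral condition. To pass to $u|_{x=0}$, note that
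at $x=0$ equation \eqref{LP} reads
$\bar v\vartheta-\vartheta_y=\bar u(f^i+\bar uv_y-\bar u_yv)$, with
$\vartheta=\bar uu_y-\bar u_yu$. The integral condition serves to give this ODE a decaying
solution with the wall value $\bar u_yu^i_e$, and then
$u=-\bar u\int_y^\infty\vartheta/\bar u^2$.
\end{remark}

\section{Prandtl Layers}\label{app.P}

\subsection{A Degenerate Parabolic Equation}

Let $Ag=-u_0^{-4}(u_0^3g_z)_z$, where $u_0=u_0(z)\approx\min\{z,1\}$.

\begin{lemma}\label{lem.par}
Let $d(x,z,g)$ and $\Lambda(x,z,g)$ be bounded for $|g|\le\frac12$, together with
sufficiently many derivatives. Assume that $\Lambda$ and its derivatives decay in $z$ to a
high order, that $d(0,z,0)=1$, and that $\Lambda(x,z,0)=O(x^k)$ with $k$ large. Then for
small $L$ there is a regular solution of
\[
g_x+d(x,z,g)Ag=u_0^{-2}\Lambda(x,z,g),\qquad g|_{x=0}=0 .
\]
\end{lemma}

\begin{proof}
Let $\omega>0$ be smooth, equal to $1$ for $z\le1$ and to $z^{2k}$ for $z\ge2$. On
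$\mathcal H=L^2(\omega u_0^4\ud z)$, let $A_1\ge0$ be the self-adjoint operator of the form
$\int\omega u_0^3g_z^2$ with its maximal domain. The difference $A_1-A$ is of first order
and is supported in $z\ge1$. For $g$ in the domain of $A_1$ and $z\le1$, testing against
functions that equal $1$ near $0$ gives
\begin{equation}\label{flux}
g_z=-u_0^{-3}\int_0^zu_0^4A_1g .
\end{equation}
Hence $|g_z|\lesssim z^{-1/2}\|A_1g\|_{\mathcal H}$ for $z\le1$. Combining this with
Sobolev's inequality away from $z=0$, we have for every $\delta>0$
\begin{equation}\label{lower}
\|g\|_\infty+\|(A_1-A)g\|_{\mathcal H}\le\delta\|A_1g\|_{\mathcal H}
+C_\delta\|g\|_{\mathcal H}.
\end{equation}

Let $\mathcal Y$ be the space of $F\in H^k(0,L;\mathcal H)$ whose $x$ derivatives of order
less than $k$ vanish at $x=0$, with norm $\|\p_x^kF\|_{L^2\mathcal H}$. Given
$F\in\mathcal Y$, solve $g_x+A_1g=F$, $g|_{x=0}=0$, by the spectral theorem. Applying
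$\p_x^k$ and squaring gives
$\|g_x\|_{\mathcal Y}^2+\|A_1g\|_{\mathcal Y}^2\le\|F\|_{\mathcal Y}^2$. By \eqref{lower} and
integration in $x$, the following quantities are $o(1)\|F\|_{\mathcal Y}$ as $L\to0$:
\[
\|\p_x^kg\|_{L^2_xL^\infty_z},\qquad \|(A_1-A)g\|_{\mathcal Y},\qquad
\|\p_x^jg\|_\infty+\|\p_x^j\{A_1g,Ag\}\|_{L^\infty\mathcal H}\quad(j<k).
\]
We look for a fixed point of
\[
F\mapsto(1-d)A_1g+d\,(A_1-A)g+u_0^{-2}\Lambda
\]
in the unit ball of $\mathcal Y$. The right side vanishes to order $k$ at $x=0$, and
$u_0^{-2}$ times any derivative of $\Lambda$ is bounded in $\mathcal H$. Expand $\p_x^k$ of
the right side by the chain rule. In each term, at most one factor contains $k$
derivatives in $x$ of $g$; we estimate it in $L^2_x$ and the others in $L^\infty_x$. That
factor is $o(1)$ unless it is $\p_x^kA_1g$, whose coefficient is $1-d=o(1)$. Terms without
such a factor are $O(\sqrt L)$. Differences are estimated in the same way. So for small $L$
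the map is a contraction of the unit ball.

It remains to prove regularity in $z$. For $z\le1$, \eqref{flux} reads
\[
g_z=u_0^{-3}\int_0^zu_0^2\,\Xi,\qquad \Xi=(u_0^2g_x-\Lambda)/d .
\]
The substitution $z'=tz$ shows that the map $\Xi\mapsto g_z$ preserves $C^j[0,1]$. By
induction, each $z$ derivative of $g$ costs at most one $x$ derivative. For $z\ge1$ the
same follows, with the weight $z^k$, by solving the equation for $g_{zz}$.
\end{proof}

\subsection{The Nonlinear and Linearized Prandtl Equations}

Equations \eqref{Pr} and \eqref{LP} determine the derivatives $\p_x^ju|_{x=0}$ of their
solutions recursively. At each step $\varphi=\int_0^y\p_x^ju|_{x=0}$ solves
$u_0\varphi'-u_0'\varphi=\vartheta_j$, where $\vartheta_j$ is already known. The
\emph{parabolic compatibility conditions} are $\vartheta_j(0)=\vartheta_j'(0)=0$. Under
them, $\varphi=u_0(c_j+\int_0^y\vartheta_j/u_0^2)$ has a regular derivative, and $c_j$ is
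fixed by the wall condition.

Let $u_*$ be the resulting Taylor polynomial in $x$, plus $\chi(y)$ times the Taylor
remainder of the wall datum. It has the prescribed inflow and wall values, and it solves
the equation up to a regular error that is $O(x^k)$.

\medskip
\noindent\textit{Equation \eqref{Pr}.} Define the von Mises coordinate $z$ and the unknown
$G(x,z)$ by
\[
\int_0^zu_0=\int_0^y\bar u(x,\cdot),\qquad \bar u^2=u_0(z)^2(1+G).
\]
Put $d=\sqrt{1+G}$ and $\gamma=2u_0''/u_0^2$; the function $\gamma$ is regular. Then
$\p_y=d\,\p_z$, and the $x$ derivative at fixed $z$ is $\p_x+(\bar v/\bar u)\p_y$. For
$\theta=u_0(z)^2g(x,z)$ this gives
\begin{equation}\label{vM}
\theta_x+\frac{\bar v}{\bar u}\theta_y-\p_y\Big(\frac{\theta_y}{\bar u}\Big)
=u_0^2\big\{g_x+d\,(A-\gamma)g\big\}.
\end{equation}
With $\theta=\bar u^2$, the left side is $2(\bar u\bar u_x+\bar v\bar u_y-\bar u_{yy})$. So
\eqref{Pr} is equivalent to
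\[
G_x+\sqrt{1+G}\,\big(AG-\gamma(1+G)\big)=0,\qquad G|_{x=0}=0 .
\]
The same change of variables turns $u_*$ into a regular function $G_*$. Indeed, it is
smooth up to the wall, because the square roots of $\int_0^zu_0$ and $\int_0^yu_*$ are
smooth there and have positive derivatives. By \eqref{vM} for $u_*$, the equation for
$g=G-G_*$ has the form in Lemma \ref{lem.par}. We obtain a regular $G$, and we return to
the original variables through $y=\int_0^zd^{-1}\ud z$ and $\bar u=u_0d$. In particular
$\bar u\approx\min\{y,1\}$.

\medskip
\noindent\textit{Equation \eqref{LP}.} After subtracting $u_*$, we have zero data and a
regular forcing $f=O(x^k)$. Write $[u,v]=[\varphi_y,-\varphi_x]$ and
$\theta=\bar u\varphi_y-\bar u_y\varphi$. Using
$\bar u\bar u_{xy}+\bar v\bar u_{yy}=\bar u_{yyy}$, equation \eqref{LP} becomes
\[
\theta_x+\frac{\bar v}{\bar u}\theta_y-\p_y\Big(\frac{\theta_y}{\bar u}\Big)
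-\frac{\bar u_{yy}}{\bar u^2}\,\theta=f .
\]
The coefficient $\bar u_{yy}/\bar u^2=G_x/(2d^2)$ is regular. By \eqref{vM}, the equation
for $g=\theta/u_0^2$ again has the form in Lemma \ref{lem.par}. Given its solution, put
$\varphi=\bar u\int_0^yg\,d^{-2}\ud y$. Then $u=\varphi_y$ is regular, solves \eqref{LP},
and vanishes at $x=0$ and at $y=0$.

\section{Euler Layers}\label{app.E}

Write \eqref{Eul} as $(-\Delta+c(Y))v=F$, with wall datum $W(x)$ and side data $V_0$ at
$x=0,L$. On the two sides define
\[
V_{j+1}=(c-\p_{YY})V_j-\p_x^{2j}F .
\]
The \emph{elliptic compatibility conditions} say that $V_j=\p_x^{2j}W$ at both corners. By
induction, $V_j$ and $L^{-1}(V_j|_{x=L}-V_j|_{x=0})$ are regular.

For fixed $K\ge0$ and small $L$, the function $\beta=\cos(x/L)\br Y^{-K}$ satisfies
$(-\Delta+c)\beta\ge\beta$. So the maximum principle holds, with $\beta$ as a barrier. The
Dirichlet problem
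\[
(-\Delta+c)v_j=\p_x^{2j}F,\qquad v_j|_{x=0,L}=V_j,\qquad v_j|_{Y=0}=\p_x^{2j}W
\]
has continuous data. It therefore has a unique bounded solution that is continuous up to
the boundary, and $|v_j|\lesssim\br Y^{-K}$.

We claim that $\p_x^2v_j=v_{j+1}$. Define $\tilde v_j$ by $\p_x^2\tilde v_j=v_{j+1}$ and
$\tilde v_j|_{x=0,L}=V_j$. By compatibility it has the same wall value as $v_j$. Viewed as
a distribution in $Y$, the expression $(-\Delta+c)\tilde v_j-\p_x^{2j}F$ is affine in $x$
and vanishes at $x=0,L$. So it is zero, and $\tilde v_j=v_j$ by uniqueness.

Thus the even $x$ derivatives of $v=v_0$ are $O(\br Y^{-K})$. So are the odd ones, because
\[
|\p_xv_j|\le L^{-1}\big|V_j|_{x=L}-V_j|_{x=0}\big|+L\sup_x|v_{j+1}| .
\]
The $Y$ derivatives are bounded using $v_{YY}=cv-v_{xx}-F$ and interpolation. Hence $v$ is
regular, uniformly in $L$. This completes the proof of Theorem \ref{thm.construct}.\qed

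\end{document}
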